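\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf Spanning trees with many leaves:\\ a kernel with $3.25k$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\case}[1]{\par\medskip\noindent{\bf #1.}\ }

\begin{document}
\maketitle

\centerline{\sc Abstract}
\smallskip

We prove that the problem of deciding whether a graph has a spanning tree with at least $k$ leaves has a kernel with at most $3.25k$ vertices. This improves the bound $3.75k$ obtained by Estivill-Castro, Fellows, Langston and Rosamond in 2005. The proof uses a new reduction rule, which deletes a vertex and adds edges, and the lower bound $\frac{4n+14}{13}$ on the maximum number of leaves for reduced graphs on $n$ vertices.

Two infinite series of graphs show that the new rule cannot be dropped, and that the best constant for our rules lies between $3$ and $3.25$.

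\section{Introduction. Basic notation}

All graphs are finite, undirected and simple. We write $V(G)$ for the vertex set of a graph $G$ and $v(G)$ for its size. The neighborhood and the degree of a vertex $x$ are $N_G(x)$ and $d_G(x)$, and $N_G[x]=N_G(x)\cup\{x\}$. The index is omitted when the graph is clear. A set of vertices is {\it connected} if it induces a connected subgraph. A {\it cd-set} is a connected set $D$ such that every vertex outside $D$ has a neighbor in $D$.

\begin{defin}
Let $G$ be connected. Then $u(G)$ is the largest number of leaves that a spanning tree of $G$ can have, and $\gamma(G)$ is the smallest size of a cd-set of $G$.
\end{defin}

\begin{rem}\label{dual}
If $v(G)\ge3$, then $u(G)=v(G)-\gamma(G)$. Indeed, the non-leaves of a spanning tree form a cd-set, and all vertices outside a cd-set can be attached to it as leaves.
\end{rem}

The problem {\sc Max Leaf} asks, for a graph $G$ and a positive integer $k$, whether $G$ has a spanning tree with at least $k$ leaves. A {\it kernel with $f(k)$ vertices} is a polynomial-time algorithm that replaces $(G,k)$ by an equivalent instance with at most $f(k)$ vertices. {\sc Max Leaf} is one of the standard test problems for kernelization, and its history is closely tied to lower bounds on $u(G)$.

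In 1991 Kleitman and West~\cite{KW} published the bound $u(G)\ge v(G)/4+2$ for connected graphs of minimum degree at least 3. Better bounds under additional assumptions were found by Griggs, Kleitman and Shastri~\cite{GKS} and by Bonsma and Zickfeld~\cite{BZ}. These bounds either forbid vertices of degree 2 or do not count them. A kernel has to account for such vertices too, and this is the main difficulty.

In 2005, following the papers~\cite{FMRS,BBW}, Estivill-Castro, Fellows, Langston and Rosamond~\cite{EFLR} gave a kernel with $3.75k$ vertices. Later Kowalik and Mucha~\cite{KM} found a simple kernel with $5k$ vertices that preserves planarity, and Jansen~\cite{J} found a kernel with $5.5k$ vertices for a weighted version. Parameterized algorithms for {\sc Max Leaf} have been improved many times since 2005 (see~\cite{BZ,KLR,Z,KPSXZ}). To our knowledge, however, it has remained open whether the constant $3.75$ can be decreased. We show that it can.

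\begin{thm}\label{kernel}
There is a polynomial-time algorithm that transforms an instance $(G,k)$ of {\sc Max Leaf} into an equivalent instance $(G',k')$ with $k'\le k$ and $v(G')\le\frac{13}{4}k'$.
\end{thm}

The graphs left by our reduction rules satisfy three local conditions.

\begin{defin}
A vertex $x\in N(y)$ is a {\it weak neighbor} of $y$ if $N(x)\setminus\{y\}$ is a clique (possibly empty), and a {\it strong neighbor} of $y$ otherwise. Distinct vertices $a,b$ are {\it twins} if $N(a)\setminus\{b\}=N(b)\setminus\{a\}$. A connected graph is {\it reduced} if

(P1) every vertex has at least two strong neighbors;

(P2) no two vertices are weak neighbors of each other;

(P3) there are no twins.
\end{defin}

\begin{thm}\label{bound}
If $G$ is reduced, then $u(G)\ge\frac{4v(G)+14}{13}$.
\end{thm}

A reduced graph may have many vertices of degree 2, and Theorem~\ref{bound} counts all of them. In Section~3 we show that $\frac4{13}$ cannot be replaced by a number greater than $\frac13$. We do not know the optimal coefficient.

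\section{Proof of Theorems 1 and 2}

We begin with the usual operation of vertex elimination.

\begin{defin}
The graph $G*v$ is obtained from $G$ by joining all pairs of neighbors of $v$ and then deleting $v$.
\end{defin}

\begin{lem}\label{elim}
Let $G$ be connected, $v(G)\ge2$ and $v\in V(G)$.

$1)$ If $D\ne\{v\}$ is a cd-set of $G$ containing $v$, then $D\setminus\{v\}$ is a cd-set of $G*v$.

$2)$ $\gamma(G)\le\gamma(G*v)+1$.
\end{lem}

\begin{proof}
1) A path through $v$ can be shortened by a new edge, and any vertex of $D\cap N(v)$ dominates $N(v)$ in $G*v$.

2) Let $D'$ be a cd-set of $G*v$. If it meets $N(v)$, then $D'\cup\{v\}$ is a cd-set of $G$. Otherwise no new edge has an end in $D'$. Then $D'$ is connected in $G$ and dominates all vertices except $v$, and we add to it any neighbor of $v$.
\end{proof}

\subsection{Reduction rules}

In this subsection $G$ is connected and $\gamma(G)\ge3$; in particular, $v(G)\ge5$. Each rule replaces $(G,k)$ by an instance $(G',k')$.

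\case{R1} {\it The vertex $v$ is a cut vertex.}

Put $G'=G*v$ and $k'=k$.

\case{R2} {\it The vertices $a$ and $b$ are twins.}

Put $G'=G-b$ and $k'=k-1$.

\case{R3} {\it There is no cut vertex, and $x,y$ are weak neighbors of each other.}

Put $G'=G-xy$ and $k'=k$.

\case{R4} {\it The vertices $y,v$ are adjacent, and all vertices of $X=N(y)\setminus\{v\}$ are weak neighbors of $y$.}

Obtain $G'$ from $G*v$ by joining all pairs of vertices of $X$, and put $k'=k$.

\medskip
The first three rules are of a familiar kind. In particular, R1 and R3 play the role of the rules for pendant vertices and for adjacent vertices of degree 2 in~\cite{EFLR,KM}. The new rule is R4.

\begin{lem}\label{safe}
For each rule, $G'$ is connected and $u(G')-k'=u(G)-k$.
\end{lem}

\begin{proof}
Connectivity is clear. By Remark~\ref{dual} we need $\gamma(G')=\gamma(G)-1$ for R1 and R4, and $\gamma(G')=\gamma(G)$ for R2 and R3. Let $D$ be a minimum cd-set of $G$.

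\case{R1} Every cd-set contains $v$, so Lemma~\ref{elim} applies.

\case{R2} If $a,b\in D$, then a third vertex of $D$ is adjacent to both, and $D\setminus\{b\}$ is a smaller cd-set. So by symmetry we may assume $b\notin D$, and then $D$ is a cd-set of $G'$. Conversely, $\{a\}$ is not a cd-set of $G'$, since $\gamma(G)\ge3$. Hence every cd-set of $G'$ contains a neighbor of $a$, and it dominates $b$ in $G$.

\case{R3} Clearly $\gamma(G)\le\gamma(G')$. We find a cd-set of $G'$ of size at most $|D|$. The sets $Q_x=N(x)\setminus\{y\}$ and $Q_y=N(y)\setminus\{x\}$ are nonempty cliques. If $x,y\notin D$, take $D$. If, say, $x\in D$ and $y\notin D$, then $D$ meets $Q_x$. Hence $D\setminus\{x\}$ is connected and dominates all vertices except possibly $y$, and we add a vertex of $Q_y$.

Let $x,y\in D$. The set $D_0=D\setminus\{x,y\}$ is nonempty, and each of its components meets $Q_x$ or $Q_y$. If $D_0$ meets both cliques, then it dominates $G'$ and has at most two components. As $G'$ is connected, they can be joined by adding at most two vertices. If $D_0$ meets, say, only $Q_x$, then it is connected, and all undominated vertices lie in the clique $Q_y\cup\{y\}$. If there are any, we add both ends of an edge of $G'$ that joins a dominated vertex to an undominated one.

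\case{R4} First we show that $\gamma(G')\le|D|-1$. If $v\in D$, use Lemma~\ref{elim}. If $v\notin D$ and $y\in D$, then the neighbors of $y$ in $D$ lie in $X$. Since $X\cup\{y\}$ is a clique of $G'$, the set $D\setminus\{y\}$ is a cd-set of $G'$. If $y,v\notin D$, take $x\in D\cap X$. The set $D$ meets the clique $N(x)\setminus\{y\}$, so $D\setminus\{x\}$ is connected and dominates all vertices except possibly $y$. Thus $(D\setminus\{x\})\cup\{v\}$ is a minimum cd-set containing $v$, and we are in the first case.

Now let $D'$ be a cd-set of $G'$. We show that $\gamma(G)\le|D'|+1$. Put $Q=N_G(v)\setminus\{y\}$, so that $N_{G'}(y)=X\cup Q$. If $y\in D'$ or $D'\cap X=\varnothing$, then $D'$ does not need the edges inside $X$. So it is a cd-set of $G*v$, and Lemma~\ref{elim} applies.

Let $y\notin D'$ and $D'\cap X\ne\varnothing$. If $D'\cap Q=\varnothing$, then every new edge with an end in $D'$ lies inside $X$, and $D'\cup\{y\}$ is a cd-set of $G$. Otherwise take a shortest path of $G'$ inside $D'$ from $Q$ to $X$, and let $x\in X$ be its last vertex. It suffices to show that $D''=(D'\setminus\{x\})\cup\{y\}$ is a cd-set of $G'$, since $D''$ contains $y$.

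If $x\in Q$, then $v$ lies in the clique $N_G(x)\setminus\{y\}$. Hence $N_{G'}[x]\subseteq N_{G'}[y]$, and we are done. If $x\notin Q$, let $a$ be the previous vertex of the path. Then $a\notin X\cup\{y\}$ and $ax$ is an edge of $G$. As $x$ is a weak neighbor of $y$, we get $N_{G'}[x]\subseteq N_{G'}[y]\cup N_{G'}[a]$. Moreover, the path joins $a$ to a vertex of $Q$, and hence to $y$, inside $D''$. So $D''$ is connected and dominating.
\end{proof}

\begin{rem}\label{red}
If no rule applies, then $G$ is reduced. In a reduced graph all degrees are at least 2, and a strong neighbor has degree at least 3. By (P1), a vertex of degree 2 has no weak neighbor, and a vertex of degree 3 has at most one.
\end{rem}

\subsection{Counting dead leaves. The general scheme}

Until the end of the proof of Theorem~\ref{bound}, the graph $G$ is reduced. We grow a tree and count its dead leaves separately, which is the method of Kleitman and West~\cite{KW}. We use the bookkeeping of Karpov~\cite{Ka}: each step has a profit, steps are sorted by the vertices adjacent to the tree, and a losing step is continued until its loss is repaid. In addition, our induction will show that certain positions guarantee a positive profit in the future.

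\begin{defin}
A {\it position} is a nonempty connected set $D\subseteq V(G)$. The vertices of $D$ and their neighbors are {\it covered}, and $W$ denotes the set of all other vertices. The covered vertices outside $D$ are the {\it leaves}; they form a set $L$.

A leaf is {\it dead}, {\it single} or {\it branching} if it has 0, 1 or at least 2 neighbors in $W$, respectively. The neighbor in $W$ of a single leaf is its {\it target}. A single leaf is {\it cheap} if its target has degree 2, and {\it weak} if it is a weak neighbor of its target. The {\it cost} of a leaf $x$ is
$$c(x)=\begin{cases}0&\text{if $x$ is dead,}\\ 2&\text{if $x$ is cheap,}\\ 3&\text{otherwise.}\end{cases}$$
We put
$$\alpha(D)=13|L|-4|D\cup L|-\sum_{x\in L}c(x).$$
\end{defin}

To {\it expand} a leaf $x$ with $j\ge1$ neighbors in $W$ is to add $x$ to $D$. These $j$ neighbors, the {\it children} of $x$, become leaves. The {\it profit} of an expansion, or of a sequence of expansions, is the increase of $\alpha$.

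Give every child the provisional cost 3. With this convention the cost of a leaf never increases. Any decrease in the cost of a leaf other than $x$ is called a {\it refund}. The profit of the expansion is
\begin{equation}\label{profit}
6j-13+c(x)+(\text{refunds}).
\end{equation}
For $c(x)=3$ and $j=1,2,3$ this is $-4$, $2$, $8$, respectively, plus refunds. A leaf of cost 3 gives the refund 3 if it dies and the refund 1 if it becomes cheap.

Let $\beta(D)$ be the maximum profit of a sequence of expansions that starts at $D$ and ends with $W=\varnothing$. Our aim is to prove $\beta(D)\ge0$.

\begin{rem}\label{weak}
A single leaf is weak exactly when its covered neighbors form a clique. By Remark~\ref{red} the target of a weak leaf has degree at least 3, so a weak leaf costs 3. When other leaves are expanded, it either stays weak or dies.
\end{rem}

\begin{defin}
A {\it prize} of an expansion is a dead child, a weak child, or a leaf of cost 3 that dies at this expansion.
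\end{defin}

\begin{lem}\label{child}
Suppose that the expansion of $x$ gives exactly two children.

$1)$ Let $g$ be a child adjacent to no leaf, other than $x$, that was branching before the expansion. Then $g$ is branching, or $g$ is a prize, or a leaf that had target $g$ is a prize.

$2)$ Suppose that before the expansion at most one leaf other than $x$ was branching, and that this leaf had exactly two neighbors in $W$. Then the expansion has a prize or a branching child.
\end{lem}

\begin{proof}
1) We may assume that $g$ is single. If $g$ is adjacent to an earlier leaf $x'\ne x$, then $d(g)\ge3$. So $x'$ was a single leaf of cost 3 with target $g$, and it dies. Otherwise the covered neighbors of $g$ are $x$ and possibly the other child, so $g$ is weak.

2) If the other branching leaf is adjacent to both children, it dies. Otherwise item 1 applies to one of the children.
\end{proof}

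A position is {\it stable} if it has no branching leaf. A vertex $y\in W$ has {\it level}~1 if it is adjacent to a leaf. Its {\it type} is $(p,q)$ if it is adjacent to $p$ leaves and to $q$ vertices of $W$.

Let $y$ be a vertex of level 1 in a stable position. To {\it cover} $y$ is to expand a leaf adjacent to $y$; the other $p-1$ such leaves die. If $q\le1$, the position remains stable. If $q\ge2$, then to {\it open} $y$ is to cover it and then expand it. For $d(y)\ge3$, formula~(\ref{profit}) gives
\begin{equation}\label{open}
\text{profit of covering}\ \ge 3p-7,\qquad \text{profit of opening}\ \ge 3p+6q-17.
\end{equation}
The only refunds counted in~(\ref{open}) are those of the $p-1$ leaves just mentioned.

\begin{defin}
Consider a stable position. A vertex $y$ of level 1 is an {\it entrance} if it is adjacent to exactly one leaf $x$ and is a strong neighbor of $x$. The entrance is {\it special} if, in addition, $x$ is a weak leaf and $y$ is the only vertex of level 1 with degree at least 3.

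A position is {\it poor} if it is stable and every vertex of level 1 either has degree 2, or has type $(2,1)$ and its neighbor in $W$ has degree 2.
\end{defin}

\begin{lem}\label{main}
The following statements hold for every position $D$.

$1)$ If $D$ is stable and has an entrance, then $\beta(D)\ge4$. If this entrance is special, then $\beta(D)\ge5$.

$2)$ If $D$ has a weak leaf, then $\beta(D)\ge3$.

$3)$ If $D$ is stable and some vertex of level $1$ has degree at least $3$ and type other than $(2,1)$, then $\beta(D)\ge2$.

$4)$ If $D$ is not poor, then $\beta(D)\ge1$.

$5)$ $\beta(D)\ge0$.
\end{lem}

We prove the five statements together by induction on $|W|$; this takes the next two subsections. If $W=\varnothing$, then the position is poor and $\beta(D)=0$. So fix $D$ with $W\ne\varnothing$, and assume the lemma for all positions obtained from $D$ by one or more expansions. The leaves of $D$ are called {\it old} and later leaves are called {\it new}. Unless stated otherwise, ``level 1'' refers to $D$.

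\begin{rem}\label{prize}
By statement 5, the profit of any nonempty sequence of expansions is a lower bound on $\beta(D)$. A prize that is not itself expanded later adds 3 to such a bound. Indeed, at the end it is either dead, and has given the refund 3, or weak, and statement 2 applies. Two different such prizes add 6 if at least one of them is dead.
\end{rem}

\subsection{Steps through an entrance}

Here we prove statement 1. Let $D$ be stable and let $y$ be an entrance. We need the bound 5 if $y$ is special and the bound 4 otherwise.

A {\it run} consists of opening $y$ and then expanding some branching leaves, one after another. We denote a run by the list of expanded vertices beginning with $y$, and its {\it length} is the length of this list. If a run has length $j$ and every listed vertex has two children, then it produces $j+1$ new leaves, and its profit is $2j-4$ plus refunds.

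In each of the cases E1--E6 we assume that the earlier ones do not occur.

\case{E1} {\it In some run a vertex has at least three children, or some run has length~$4$.}

Take a shortest such run. Its profit is at least 4. If the profit is exactly 4, then there are no refunds, and there are 3 or 5 new leaves, all of cost 3.

Suppose that this happens and that $y$ is special. If the resulting position were poor, the target of every new leaf would have type $(2,1)$ in it. Such a target has no old neighbor, since $y$ is special. So the new leaves would split into pairs with a common target, while their number is odd. Hence statement 4 applies and $\beta(D)\ge4+1=5$.

\case{E2} {\it Some run of length $3$ has a prize.}

Then $\beta(D)\ge2+3=5$.

\begin{rem}\label{runs}
From now on every branching leaf that arises in a run has exactly two neighbors in $W$. In particular, $d(y)=3$. The children $z_1,z_2$ of $y$ are nonadjacent, because $y$ is an entrance. Moreover:

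1) A run of length 3 has no prize and ends in a stable position.

2) A run of length 2 ends in a stable position if it has a prize or if one of its three new leaves is not branching. Otherwise we could expand a branching leaf and contradict item 1, using Lemma~\ref{child}(2) in the second case.
\end{rem}

\case{E3} {\it One of the children, say $z_2$, has degree $2$.}

Then $z_2$ is the only weak neighbor of $y$. So $y$ is not special, and $z_1$ is a strong neighbor of $y$. After the run $(y)$ the leaf $z_2$ is dead or weak, so it is a prize. If $z_1$ has level 1, then an old leaf of cost 3 dies too, and $\beta(D)\ge-2+6=4$.

Otherwise $z_1$ is branching, and the run $(y,z_1)$ ends in a stable position. The children $g,g'$ of $z_1$ are nonadjacent, since $z_1$ is a strong neighbor of $y$. By (P1) we may assume $d(g)\ge3$. As $g$ is not branching, it is adjacent to an old leaf or to $z_2$. In the first case this old leaf dies and is a second prize. In the second case $z_2$ dies, and Lemma~\ref{child}(1) applied to $g'$ gives a second prize. In both cases $\beta(D)\ge6$.

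\case{E4} {\it One of the children, say $z_1$, has level $1$.}

As $d(z_1)\ge3$, the entrance is not special, and an old leaf of cost 3 dies in the run $(y)$. If $z_2$ also has level 1, then $\beta(D)\ge-2+6=4$. Otherwise $z_2$ is branching, and the run $(y,z_2)$ ends in a stable position. By Lemma~\ref{child}(2) the expansion of $z_2$ gives a second prize, so $\beta(D)\ge6$.

\medskip
{\it In the remaining cases $z_1$ and $z_2$ have degree $3$ and are not of level $1$.}

\case{E5} {\it The only common neighbor of $z_1$ and $z_2$ is $y$.}

Let $N(z_1)=\{y,g_1,g_2\}$ and $N(z_2)=\{y,g_3,g_4\}$. By Remark~\ref{runs}, after the run $(y,z_1,z_2)$ each $g_i$ is single and not weak, and it is adjacent to no old leaf. Let $e_i$ be its target. Since $g_i$ is not weak, it has a neighbor in the other of the pairs $\{g_1,g_2\}$, $\{g_3,g_4\}$. It has only one such neighbor, for otherwise it would have three neighbors in $W$ after $(y,z_1)$ or $(y,z_2)$. So we may assume that the edges between the pairs are $g_1g_3$ and $g_2g_4$.

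In the run $(y,z_1,g_1)$ the children of $g_1$ are $e_1$ and $g_3$. After this run $g_4$ is uncovered and $g_2$ is not branching, so $e_2=e_1$. By symmetry $e_4=e_3$.

\case{E5.1} $e_1=e_3$.

Perform $(y,z_1,z_2)$ and cover $e_1$, which is adjacent to at least four leaves. By~(\ref{open}), $\beta(D)\ge2+5=7$.

\case{E5.2} $e_1\ne e_3$.

The vertex $e_3$ has a neighbor $f\notin\{g_3,g_4\}$, since otherwise it would be a prize of the run $(y,z_2,g_3)$. Also $f\notin\{g_1,g_2\}$, as $e_1\ne e_3$.

Perform $(y,z_1,g_1)$. In the resulting stable position $g_3$ has target $e_3$, while $z_2$ and $g_2$ have target $g_4$. All three leaves cost 3. Now expand $g_3$ and then $e_3$. The vertex $g_4$ becomes covered, and $z_2,g_2,g_4$ are dead. This accounts for the profit $2-4-4+9=3$. Finally, either $f$ is an additional child of $e_3$, which adds 6, or $f$ was a leaf with target $e_3$ and has died, which adds 3. So $\beta(D)\ge6$.

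\case{E6} {\it The vertices $z_1$ and $z_2$ have a common neighbor $w\ne y$.}

Let $N(z_i)=\{y,w,s_i\}$. By (P3), $s_1\ne s_2$. After the run $(y,z_1)$ the leaf $z_2$ is single with target $s_2$, so the position is stable by Remark~\ref{runs}. By Lemma~\ref{child}(1), either $s_1$ or an old leaf with target $s_1$ is a prize. The symmetric statements hold for $(y,z_2)$.

\case{E6.1} {\it The vertex $w$ has level $1$, or it is dead after one of these two runs.}

Then an old leaf with target $w$, or $w$ itself, is a second prize, and it is dead. So $\beta(D)\ge6$.

\medskip
Now $w$ is not of level 1 and is single after both runs. Suppose that $w$ is adjacent to $s_1$. Then $s_1$ is its target after $(y,z_2)$, so $N(w)\subseteq\{z_1,z_2,s_1,s_2\}$. As $w$ is not dead after $(y,z_1)$, it is adjacent to $s_2$ as well. But then both $z_1$ and $z_2$ are weak neighbors of $y$, contrary to (P1). The same argument applies to $s_2$. Therefore
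$$N(w)=\{z_1,z_2,e\},\qquad e\notin\{s_1,s_2\}.$$
Since $s_i$ is not branching after $(y,z_i)$, it has degree 2 or level 1.

\case{E6.2} $d(s_1)\ge3$ {\it and} $d(s_2)\ge3$.

Both vertices have level 1. So $y$ is not special, and in each of the two runs an old leaf of cost 3 dies. If the position after $(y,z_1)$ is not poor, then $\beta(D)\ge3+1=4$ by statement 4. If it is poor, then the neighbors of $s_2$ are $z_2$, an old leaf and an uncovered vertex of degree 2. In this case $s_2$ is cheap after $(y,z_2)$, and that run has profit at least $3+1=4$.

\case{E6.3} {\it One of $s_1,s_2$, say $s_2$, has degree $2$.}

In the run $(y,z_1)$ the leaf $z_2$ becomes cheap. Together with the prize this gives $\beta(D)\ge1+3=4$.

It remains to consider a special entrance $y$. Then $d(s_1)=2$ as well. If $s_1$ has level 1, then both $s_1$ and its old neighbor are dead after $(y,z_1)$, and the profit is at least $1+3+2=6$. Otherwise $s_1$ has a target $t$, which is a strong neighbor of $s_1$ by Remark~\ref{red}. Thus $d(t)\ge3$, so $t\ne s_2$ and $t$ has no old neighbor. If $t\ne e$, then $t$ is an entrance of the new position, and $\beta(D)\ge1+4=5$ by statement 1.

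By symmetry we may now assume that $e$ is adjacent to both $s_1$ and $s_2$. They are weak neighbors of $e$, so $d(e)\ge4$ by (P1). After $(y,z_1)$ the vertex $e$ has type $(2,q)$ with $q\ge2$. We open it. By~(\ref{open}) this gives at least 1, and the dead child $s_2$ gives 3 more. Hence $\beta(D)\ge1+1+3=5$.

\medskip
Statement 1 is proved.

\subsection{The remaining steps}

If $D$ is stable and has an entrance, then $\beta(D)\ge4$ and statements 2--5 follow. Assume that this is not the case. We first treat two more situations in which all four statements hold at once.

\case{A1} {\it There is a branching leaf.}

Its expansion has profit at least 2. This gives statements 4 and 5, and statement 3 does not apply. If $D$ has a weak leaf, then this leaf stays weak or dies, so $\beta(D)\ge2+3$.

\medskip
{\it From now on $D$ is stable and has no entrance.}

\case{A2} {\it Some vertex $y$ of level $1$ has degree at least $4$ or type $(3,0)$.}

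We show that $\beta(D)\ge3$. Let $(p,q)$ be the type of $y$. If $q=0$, we cover $y$; it is dead, so the profit is at least $3p-4\ge5$. If $q=1$ and $p\ge4$, covering gives at least 5. If $q\ge2$ and $(p,q)\ne(2,2)$, opening gives at least 4. Two types are left.

\case{A2.1} $(p,q)=(2,2)$.

Opening $y$ gives at least 1. By Lemma~\ref{child}(1) the expansion of $y$ has a prize, which adds 3, or a branching child, whose expansion adds at least 2.

\case{A2.2} $(p,q)=(3,1)$.

Covering $y$ gives at least 2. Let $v$ be the neighbor of $y$ in $W$. If $d(v)=2$, then $y$ is cheap, which adds 1. Let $d(v)\ge3$. If $v$ now had type $(2,1)$, it would have had type $(1,2)$ in $D$. Its two neighbors in $W$ would be nonadjacent, since one of them is $y$ and $q=1$. So $v$ would have been an entrance. Hence the new position is not poor, and statement 4 adds 1.

\begin{rem}\label{types}
In what follows every vertex of level 1 has degree 2, or has type $(2,1)$, or is {\it triangular}, that is, has type $(1,2)$ and its two neighbors in $W$ are adjacent.

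Let $y$ have type $(2,1)$, and let its neighbor $v\in W$ have degree at least 3. Then $v$ is not triangular, since $y$ has no other neighbor in $W$. So after covering $y$, either $y$ is the only leaf adjacent to $v$, or $v$ has type $(3,0)$.
\end{rem}

We now prove statements 2--5 one at a time.

\case{B1} {\it Statement $2$: there is a weak leaf $x$.}

Its target $y$ is a strong neighbor of $x$ by (P2). So $y$ has degree at least 3 and is not triangular, and therefore it has type $(2,1)$. By (P1) its neighbor $v\in W$ is a strong neighbor of $y$. Cover $y$, with profit at least $-1$. By Remark~\ref{types}, either $v$ is now an entrance and $\beta(D)\ge-1+4=3$, or $v$ has type $(3,0)$ and covering it gives $\beta(D)\ge-1+5=4$.

\case{B2} {\it Statement $3$: there is a triangular vertex $y$.}

Open $y$, with profit $-2$ plus refunds. Let $z_1,z_2$ be its children; they are adjacent. If one of them has level 1, then it has type $(1,2)$ in $D$. Both this child and its old neighbor are now dead, so $\beta(D)\ge4$. Assume that neither child has level 1. By Lemma~\ref{child}(1) each of them is dead, weak or branching.

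\case{B2.1} {\it One child is dead.}

It adds 3, and the other child adds at least 2, as a prize or by its expansion. So $\beta(D)\ge3$.

\case{B2.2} {\it One child is branching.}

If some child has at least three neighbors in $W$, we expand it and get $\beta(D)\ge6$. Otherwise we expand a branching child, which brings the profit to 0. By Lemma~\ref{child}(2) this expansion has a prize or a branching child, so $\beta(D)\ge2$.

\case{B2.3} {\it Both children are weak.}

The position is stable, and $d(z_1)=d(z_2)=3$. Their targets $t_1,t_2$ are distinct by (P3), and $t_1$ is a strong neighbor of $z_1$ by (P2). If $t_1$ was not of level 1 in $D$, it is now an entrance, and $\beta(D)\ge-2+4=2$. Otherwise it had type $(2,1)$ in $D$, because the edge $z_1t_1$ lies in no triangle. Now it has type $(3,0)$, and covering it gives $\beta(D)\ge-2+5=3$.

\case{B3} {\it Statement $4$: the position is not poor.}

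By B2 we may assume that no vertex is triangular. Then some vertex $y$ has type $(2,1)$ and its neighbor $v\in W$ has degree at least 3. Cover $y$. By Remark~\ref{types}, statement 3 applies to $v$ in the new position. So $\beta(D)\ge-1+2=1$.

\case{B4} {\it Statement $5$.}

By B3 we may assume that $D$ is poor. If some vertex has type $(2,1)$, we cover it. It becomes a cheap leaf, so the profit is at least $-1+1=0$.

If some vertex has type $(2,0)$, then both its neighbors are cheap leaves. We cover it. By~(\ref{profit}) the profit is $-5+3+2=0$.

Otherwise all vertices of level 1 have type $(1,1)$. We cover one of them, say $z$, with profit $-5$. The other neighbor $t$ of $z$ is a strong neighbor of $z$ by Remark~\ref{red}. So $d(t)\ge3$, and $t$ was not of level 1. Now $z$ is a weak leaf and $t$ is a special entrance. By statement 1, $\beta(D)\ge-5+5=0$.

\medskip
This completes the proof of Lemma~\ref{main}. \qed

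\subsection{The initial position and the size of the kernel}

\begin{proof}[Proof of Theorem~\ref{bound}]
By (P1) there is a vertex $a$ of degree $d\ge3$. Then
$$\alpha(\{a\})\ge13d-4(d+1)-3d=6d-4\ge14.$$
By Lemma~\ref{main} we can reach a position $D$ with $W=\varnothing$ and $\alpha(D)\ge14$. This $D$ is a cd-set and all its leaves are dead. Hence $13|L|-4v(G)\ge14$, and $u(G)\ge|L|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}]
If $G$ is disconnected, or $k\le2$, or $\gamma(G)\le2$, we solve the instance directly in polynomial time. Otherwise we apply one of the rules R1--R4, if possible, and repeat. By Lemma~\ref{safe} the answer is preserved, and the parameter never increases. Each rule can be found and applied in polynomial time. It either decreases the number of vertices, or keeps it and deletes an edge, so there are at most $v(G)^3$ applications.

If the instance has not been solved, we arrive at an instance $(G',k')$ in which $G'$ is reduced. If $4v(G')+14>13(k'-1)$, the answer is positive by Theorem~\ref{bound}. Otherwise
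$$v(G')\le\frac{13k'-27}{4},$$
and we output $(G',k')$. Whenever the answer is known, we output a graph on two vertices, with or without an edge, and the parameter 1.
\end{proof}

\section{Extremal examples}

Both series below consist of graphs of maximum degree 3. In such a graph the number of leaves of a spanning tree is 2 plus the number of vertices of degree 3 in the tree.

\medskip
{\it The first series limits any improvement of Theorem~\ref{bound}.} Take a connected 4-regular graph on $m$ vertices. Subdivide each edge once. Then replace each original vertex by a cycle of length 4, attaching its four edges to different vertices of the cycle. The resulting graph $G_m$ has $6m$ vertices.

There are no triangles in $G_m$, so a neighbor is strong exactly when it has degree 3. This gives (P1) and (P2). The only 4-cycles are the inserted ones, and their vertices have different third neighbors, which gives (P3). A 4-regular graph has no bridge. Hence $G_m$ has no bridge and, having maximum degree 3, no cut vertex. So $G_m$ is reduced and none of the rules applies to it.

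Any three vertices of a 4-cycle meet all its edges. So at most two vertices of each inserted cycle have degree 3 in a spanning tree, and
$$u(G_m)\le2m+2=\frac13\,v(G_m)+2.$$
Thus the best constant that can replace $\frac{13}4$ in our argument, for the rules R1--R4, is at least 3.

\medskip
{\it The second series shows that R4 is needed.} Take a connected bridgeless 3-regular graph on $m$ vertices and subdivide each edge once. Then replace each original vertex by a cycle of length 6, attaching its three edges to three pairwise nonadjacent vertices of the cycle. The resulting graph $H_m$ has $\frac{15}2m$ vertices. It has no cut vertices, no cycles of length at most 4 and no adjacent vertices of degree 2, so R1--R3 do not apply.

The three vertices of degree 3 on an inserted cycle meet all its edges. So at most two of them have degree 3 in a spanning tree, and
$$u(H_m)\le2m+2=\frac4{15}\,v(H_m)+2.$$
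Hence the rules R1--R3 together with a lower bound on $u$ in terms of the number of vertices cannot give a constant below $\frac{15}4=3.75$.

\end{document}
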